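\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\title{Leray numbers of simplicial posets and Helly numbers of acyclic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}
\def\ba{\mathbf{a}}
\def\rH{\widetilde{H}}
\def\too{\longrightarrow}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
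\DeclareMathOperator{\chara}{char}

\begin{document}

\begin{abstract}
To a family of open sets, Colin de Verdi\`ere, Ginot and Goaoc attached a {\it simplicial poset} $P$, and they bounded the Helly number of the family by means of an invariant $J(P)$ defined through links. They left open whether $J(P)$ always equals the Leray number $L(P)$. We show that it does: both are the regularity of the face ring $A_P$. Working with complexes of squarefree modules, we then determine the largest Helly number of an acyclic family in $\RR^d$ in which any $t$ or more members meet in at most $r$ components. It is $\max\{r(d+1),\,t+r\}$, while the previous bound was $r(\max\{d,t\}+1)$. As an application, disjoint congruent balls in $\RR^3$ have a line transversal if every $10$ of them do. We also prove a fractional Helly theorem for acyclic families with an asymptotically optimal constant.
\end{abstract}

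\maketitle

\section{Introduction}
Let $\Gamma$ be a nonempty topological space, and $\cF=\{U_1,\ldots,U_n\}$ a family of open subsets. For $\sigma\subset[n]:=\{1,\ldots,n\}$, set $U_\sigma:=\bigcap_{v\in\sigma}U_v$, with $U_\emptyset:=\Gamma$. The {\it Helly number} of $\cF$ is
$$h(\cF):=\max\{\,|\sigma| \mid \text{$U_\sigma=\emptyset$, and $U_\rho\ne\emptyset$ for all $\rho\subsetneq\sigma$}\,\},$$
or $0$ if there is no such $\sigma$. We take homology with coefficients in a field $K$, and fix an integer $d\ge1$ such that
\begin{equation}\label{dimension}
H_i(U)=0 \quad \text{for all open sets $U\subset\Gamma$ and all $i\ge d$.}
\end{equation}
For example, $\Gamma$ may be $\RR^d$, or any $d$-manifold without compact components.

Helly's theorem gives $h(\cF)\le d+1$ for convex sets in $\RR^d$. If each $U_\sigma$ is a disjoint union of at most $r$ convex sets, then $h(\cF)\le r(d+1)$ (see \cite{Am,EN}), and Kalai and Meshulam \cite{KM08} proved a topological version of this bound. Colin de Verdi\`ere, Ginot and Goaoc \cite{CGG} went further. They call $\cF$ {\it acyclic with slack $s$} if
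\begin{equation}\label{slack}
H_i(U_\sigma)=0 \quad \text{for all $\sigma\ne\emptyset$ and all $i\ge\max\{1,\,s-|\sigma|\}$,}
\end{equation}
and {\it acyclic} if this holds with $s=0$. Assume that $\Gamma$ is locally arcwise connected, that \eqref{dimension} and \eqref{slack} hold over $\mathbb{Q}$, and that $U_\sigma$ has at most $r$ components whenever $|\sigma|\ge t$. Their main theorem states that
\begin{equation}\label{old bound}
h(\cF)\le r\,(\max\{d,s,t\}+1).
\end{equation}
The parameters $s$ and $t$ are needed for applications to line transversals, where small subfamilies behave worse than large ones.

The proof of \eqref{old bound} replaces the nerve of $\cF$ by the {\it multinerve}, which has one simplex for each component of each $U_\sigma$. This is a {\it simplicial poset}, and it need not be a simplicial complex. For a simplicial poset $P$, the {\it Leray number} $L(P)$ is the least integer from which on the reduced homology of all induced subposets vanishes. The argument of \cite{CGG} needs a second number $J(P)\ge L(P)$, in whose definition all links in induced subposets also take part. The two numbers agree for simplicial complexes (\cite{KM06}), and it is left open in \cite{CGG} whether they agree in general.

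Let $A_P$ be Stanley's face ring of $P$ (\cite{St91}), and $T$ the polynomial ring on the vertices of $P$. Then $A_P$ is a {\it squarefree} $T$-module in the sense of Yanagawa (\cite{Y00,Y11}). Our first result answers the above question.

\medskip

\noindent{\bf Theorem~\ref{J=L}}
{\it For every simplicial poset $P$ and every field $K$, we have $J(P)=L(P)=\reg_T A_P$.}

\medskip

The proof is short, and it applies to arbitrary complexes of squarefree modules. The singular chains of all the sets $U_\sigma$ form, up to duality, one such complex, and its regularity is at most $d$. We bound the regularity of its exterior powers, and only afterwards take the small subfamilies into account. In this way $s$ and $t$ enter additively. Let $N(\cF):=\{\sigma\mid U_\sigma\ne\emptyset\}$ be the nerve.

\medskip

\noindent{\bf Theorem~\ref{Helly}}
{\it Assume that $\chara(K)=0$, that $\cF$ is acyclic with slack $s$, and that $U_\sigma$ has at most $r$ path components whenever $|\sigma|\ge t$. Then
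$$h(\cF)\le L(N(\cF))+1\le\max\{\,r(d+1),\ t+r,\ (r-1)d+s+1\,\}.$$}

\medskip

This bound never exceeds \eqref{old bound}. It is optimal for all $d,r,t$ whenever $s\le d+r-1$, in particular for acyclic families (Proposition~\ref{optimal}). For larger $s$ the third term cannot be omitted, but we do not claim that it is optimal.

For line transversals to disjoint congruent balls in $\RR^D$, the Helly number is at most $4D-1$ by \cite{CGHP}, and at most $4D-2$ for $D\ge6$ by \cite{CGG}. The latter bound extends to $D=5$ if \eqref{old bound} is combined with \cite{HCGY}. The next result lowers the best bounds known to us from $11$ to $10$ in $\RR^3$, and from $15$ to $14$ in $\RR^4$.

\medskip

\noindent{\bf Corollary~\ref{balls}}
{\it Let $D\ge3$. A finite family of pairwise disjoint congruent closed balls in $\RR^D$ has a line transversal if every subfamily of at most $4D-2$ balls has one.}

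\medskip

Recall that a fractional Helly theorem finds $\beta n$ members with a common point when an $\alpha$-fraction of the $(d+1)$-tuples intersect. For convex sets, the optimal value is $\beta=1-(1-\alpha)^{1/(d+1)}$ (\cite{K84}; see \cite{AKMM} for Leray complexes). For families in $\RR^d$ whose intersections have bounded Betti numbers, the existence of some $\beta>0$ was shown in \cite{GHP} by Ramsey-type arguments. For acyclic families, the following theorem gives $\beta=\alpha/(r(d+1))$, which is asymptotically optimal as $\alpha\to0$.

\medskip

\noindent{\bf Theorem~\ref{fractional}}
{\it Assume that $\cF$ is acyclic with slack $s$, that $\max\{d,s\}\le k<n$, and that $U_\sigma$ has at most $r$ path components whenever $|\sigma|=k$. If $U_\sigma\ne\emptyset$ for at least $\alpha\binom{n}{k+1}$ sets $\sigma$ of size $k+1$, where $\alpha>0$, then some point belongs to at least $\alpha n/(r(k+1))$ members of $\cF$.}

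\medskip

\section{Preliminaries}
In what follows, $r,t\ge1$ and $s\ge0$ are integers. A finite poset $P$ with least element $\hat0$ is {\it simplicial} if each interval $[\hat0,x]$ is a boolean lattice. The atoms of $P$ are called {\it vertices}. We write $V$ for the set of vertices, and $V(x)$ for the set of vertices below $x$. The poset $P$ is the face poset of a regular cell complex whose cells are simplices (\cite{Bj}). Let $\rH_j(P)$ be the reduced homology of this complex, which is also that of the order complex of $P\setminus\{\hat0\}$. For $P=\{\hat0\}$ we have $\rH_{-1}(P)=K$.

For $W\subset V$ and $x\in P$, set
$$P[W]:=\{\,y\in P\mid V(y)\subset W\,\} \quad\text{and}\quad \lk_P x:=\{\,y\in P\mid y\ge x\,\}.$$
Both are simplicial posets, and the least element of $\lk_Px$ is $x$.

\begin{dfn}[\cite{CGG}]
We denote by $L(P)$ the least integer $\ell$ such that $\rH_j(P[W])=0$ for all $j\ge\ell$ and all $W\subset V$. We denote by $J(P)$ the least integer $\ell$ such that $\rH_j(\lk_{P[W]}x)=0$ for all $j\ge\ell$, all $W\subset V$ and all $x\in P[W]$.
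\end{dfn}

Taking $x=\hat0$ shows that $L(P)\le J(P)$. We regard a simplicial complex, including its empty face, as a simplicial poset. If $\sigma$ is a minimal non-face of $N(\cF)$, then the induced subcomplex on $\sigma$ is a sphere of dimension $|\sigma|-2$. Hence
\begin{equation}\label{h and L}
h(\cF)\le L(N(\cF))+1.
\end{equation}

\begin{exmp}\label{running}
Take pairwise disjoint open balls $B_1,\ldots,B_n$ in $\RR^d$ with $n\ge2$, and set $U_v:=\bigcup_{w\ne v}B_w$. For $\sigma\ne\emptyset$, the set $U_\sigma$ is a union of $n-|\sigma|$ balls. So $\cF$ is acyclic, and $h(\cF)=n$. The nerve is the boundary of a simplex, and its Leray number is $n-1$. The multinerve is a disjoint union of $n$ simplices, and its Leray number is $1$.
\end{exmp}

\section{Squarefree modules as diagrams}
A squarefree module over $T=K[t_1,\ldots,t_n]$ is determined by its components in squarefree degrees and the maps between them (\cite{Y00}). We use the dual form of this description, and we allow complexes.

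\begin{dfn}
A {\it diagram} $C$ on $[n]$ consists of a chain complex $C(\sigma)$ of $K$-vector spaces for each $\sigma\subset[n]$, vanishing in negative degrees, and of chain maps $C(\sigma)\to C(\rho)$, $c\mapsto c|_\rho$, for $\rho\subset\sigma$, which form a functor.
\end{dfn}

Morphisms, exact sequences and tensor products of diagrams are defined separately at each $\sigma$. For disjoint sets $\sigma,\tau\subset[n]$, define a chain complex $\Kos(C;\sigma,\tau)$ by
$$\Kos(C;\sigma,\tau)_i:=\bigoplus_{\rho\subset\tau}C(\sigma\cup\rho)_{i-|\rho|}.$$
Its differential sends $c\in C(\sigma\cup\rho)$ to
$$(-1)^{|\rho|}\partial c+\sum_{v\in\rho}(-1)^{\#\{w\in\rho\,\mid\, w<v\}}\,c|_{\sigma\cup(\rho\setminus\{v\})}.$$
The functor $\Kos(-;\sigma,\tau)$ is exact. For $v\notin\sigma\cup\tau$, separating the summands with $v\in\rho$ from the others gives
\begin{equation}\label{cone}
\Kos(C;\sigma,\tau\cup\{v\})\cong\Cone\bigl(\Kos(C;\sigma\cup\{v\},\tau)\too\Kos(C;\sigma,\tau)\bigr).
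\end{equation}

\begin{dfn}
The {\it regularity} of a diagram $C$ is
$$\reg C:=\sup\{\,i\mid\text{$H_i(\Kos(C;\emptyset,\tau))\ne0$ for some $\tau\subset[n]$}\,\},$$
where $\sup\emptyset=-\infty$.
\end{dfn}

Let $N$ be a simplicial complex on $[n]$. We denote by $K_N$ the diagram which is $K$ in degree $0$ at $\sigma\in N$ and is $0$ elsewhere, with identity maps between the nonzero terms. Then $H_i(\Kos(K_N;\emptyset,\tau))$ is the $(i-1)$-st reduced homology of the induced subcomplex on $\tau$. So we have
\begin{equation}\label{reg of nerve}
\reg K_N=L(N).
\end{equation}

Now let $E$ be a diagram of finite dimensional vector spaces placed in degree $0$. Set
$$M(E):=\bigoplus_{\ba\in\NN^n}E(\supp\ba)^*.$$
We let $t_v$ act on the component of degree $\ba$ by the dual of the map $E(\supp\ba\cup\{v\})\to E(\supp\ba)$. Then $M(E)$ is a squarefree $T$-module, and its Krull dimension is $\max\{|\sigma|\mid E(\sigma)\ne0\}$.

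\begin{lem}\label{CM regularity}
In this situation, $\reg E$ is the Castelnuovo--Mumford regularity of $M(E)$.
\end{lem}

\begin{proof}
We compute $\Tor^T_i(M(E),K)$ by the Koszul complex of $t_1,\ldots,t_n$. In a degree $\ba$ with $a_v\ge2$, this complex is the cone of an isomorphism given by $t_v$, so it is exact. In the squarefree degree with support $\tau$, it is the dual of $\Kos(E;\emptyset,\tau)$, and $\Tor_i$ is dual to $H_{|\tau|-i}$. The two regularities therefore agree.
\end{proof}

\begin{lem}\label{basic}
The following hold.
\begin{itemize}
\item[(1)] If $0\to C'\to C\to C''\to0$ is exact, then $\reg C''\le\max\{\reg C,\ \reg C'+1\}$.
\item[(2)] $\reg C\le\sup\{\,i+|\sigma|\mid H_i(C(\sigma))\ne0\,\}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Apply $\Kos(-;\emptyset,\tau)$ and take the long exact homology sequence.

(2) Filter $\Kos(C;\emptyset,\tau)$ by $|\rho|$. The filtration is finite, and its quotients are direct sums of the complexes $C(\rho)$ shifted by $|\rho|$.
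\end{proof}

For $C=K_N$, the next lemma is the description of Leray numbers by links in \cite{KM06}.

\begin{lem}\label{links}
For all disjoint $\sigma,\tau\subset[n]$ and all $i>\reg C$, we have
$$H_i(\Kos(C;\sigma,\tau))=0.$$
\end{lem}

\begin{proof}
We use induction on $|\sigma|$, for all $\tau$ at once. The case $\sigma=\emptyset$ is the definition. If $\sigma=\sigma'\cup\{v\}$ with $v\notin\sigma'$, then \eqref{cone} gives an exact sequence
$$H_{i+1}(\Kos(C;\sigma',\tau\cup\{v\}))\too H_i(\Kos(C;\sigma,\tau))\too H_i(\Kos(C;\sigma',\tau)).$$
Both outer terms vanish by the induction hypothesis.
\end{proof}

\section{The two Leray numbers coincide}
Let $P$ be a simplicial poset. A {\it labeling} of $P$ is a map $\pi:V\to[n]$ which is injective on $V(x)$ for every $x\in P$. We write $\pi(x)$ for the set $\pi(V(x))$. For $\rho\subset\pi(x)$, there is a unique $y\le x$ with $\pi(y)=\rho$, and we denote it by $x|_\rho$. Let $E_\pi(\sigma)$ be the vector space with basis $\{x\in P\mid\pi(x)=\sigma\}$. With the maps $x\mapsto x|_\rho$, these spaces form a diagram $E_\pi$ placed in degree $0$.

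\begin{lem}\label{decomposition}
For disjoint $\sigma,\tau\subset[n]$, set $W:=\pi^{-1}(\sigma\cup\tau)\subset V$. Then
$$H_i(\Kos(E_\pi;\sigma,\tau))\cong\bigoplus_{\pi(x)=\sigma}\rH_{i-1}(\lk_{P[W]}x).$$
In particular, $\reg E_\pi\le L(P)$.
\end{lem}

\begin{proof}
A basis of $\Kos(E_\pi;\sigma,\tau)$ is given by the elements $y\in P[W]$ with $\pi(y)\supset\sigma$. Such a $y$ lies above exactly one $x$ with $\pi(x)=\sigma$, namely $y|_\sigma$. The differential deletes only labels in $\tau$, so it does not change $y|_\sigma$. Hence the complex is a direct sum over these $x$, and the summand of $x$ has the basis $\lk_{P[W]}x$.

The vertices of $y$ as a simplex of this link correspond bijectively to the elements of $\pi(y)\setminus\sigma$. The order of $[n]$ thus orders the vertices of all these simplices, compatibly with passing to faces. With the resulting orientations, the summand of $x$ is the augmented cellular chain complex of the link, shifted by one. The last assertion is the case $\sigma=\emptyset$.
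\end{proof}

Recall from \cite{St91} that the {\it face ring} $A_P$ is the quotient of $K[t_x\mid x\in P\setminus\{\hat0\}]$ by the relations
$$t_xt_y=t_{x\wedge y}\sum_z t_z.$$
Here $z$ runs over the minimal common upper bounds of $x$ and $y$, the right side is $0$ if there is none, and $t_{\hat0}=1$. Identify $V$ with $[n]$, and let $\pi$ be the identity. We grade $A_P$ by $\NN^n$, giving $t_x$ the squarefree degree with support $V(x)$.

The monomials supported on chains of $P$ form a basis of $A_P$. Those of degree $\ba$ correspond bijectively, by the top element of the chain, to the $x\in P$ with $V(x)=\supp\ba$. Multiplication by $t_v$ fixes $x$ if $v\in V(x)$. Otherwise it sends $x$ to the sum of the $y>x$ with $V(y)=V(x)\cup\{v\}$. In other words,
\begin{equation}\label{face ring}
A_P\cong M(E_\pi)
\end{equation}
as graded $T$-modules (see \cite{D97,Y11}).

\begin{thm}\label{J=L}
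For every simplicial poset $P$ and every field $K$, we have
$$J(P)=L(P)=\reg_TA_P.$$
\end{thm}

\begin{proof}
Let $\pi$ be the identity as above. For $W\subset V$ and $x\in P[W]$, apply Lemma~\ref{decomposition} with $\sigma=V(x)$ and $\tau=W\setminus\sigma$. It shows that $\rH_j(\lk_{P[W]}x)$ is a direct summand of $H_{j+1}(\Kos(E_\pi;\sigma,\tau))$. By Lemma~\ref{links}, it vanishes for $j\ge\reg E_\pi$. Hence
$$J(P)\le\reg E_\pi\le L(P)\le J(P).$$
Finally, $\reg E_\pi=\reg_TA_P$ by \eqref{face ring} and Lemma~\ref{CM regularity}.
\end{proof}

\begin{rem}
Duval \cite{D97} expressed the Betti numbers of $A_P$ over $T$ in terms of induced subposets, and its local cohomology in terms of links. Theorem~\ref{J=L} can also be deduced from his formulas, since regularity can be read off from either invariant (\cite{EG}). We gave the direct argument because we need Lemma~\ref{links} for complexes.
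\end{rem}

\section{Tensor powers and exterior powers}
Since $K_N\otimes K_{N'}=K_{N\cap N'}$, the following proposition extends the inequality $L(N\cap N')\le L(N)+L(N')$ of Kalai and Meshulam \cite{KM06}.

\begin{prop}\label{tensor}
Let $C$ and $C'$ be diagrams with $\reg C\le p$ and $\reg C'\le q$. Then $\reg(C\otimes C')\le p+q$.
\end{prop}

\begin{proof}
For pairwise disjoint sets $a,b,c\subset[n]$, consider the diagram
$$B_{a,b,c}(\rho):=C\bigl(b\cup(\rho\cap(a\cup c))\bigr)\otimes C'\bigl(\rho\cap(a\cup b)\bigr),$$
and set $Q(a,b,c):=\Kos(B_{a,b,c};\emptyset,a\cup b\cup c)$. Note that
$$Q(\tau,\emptyset,\emptyset)=\Kos(C\otimes C';\emptyset,\tau).$$
So it is enough to show that $H_i(Q(a,b,c))=0$ for all $i>p+q$. We use induction on $|a|$.

If $a=\emptyset$, then
$$Q(\emptyset,b,c)\cong\Kos(C;b,c)\otimes\Kos(C';\emptyset,b).$$
The claim follows from Lemma~\ref{links} and the K\"unneth formula.

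Otherwise, take $v\in a$ and set $a':=a\setminus\{v\}$. Let $Z:=Q(a',b,c)$. Let $Y$ be the complex obtained from $Z$ by adding $v$ to every argument of $C$, and $X$ the complex obtained by adding $v$ to every argument of both $C$ and $C'$. The structure maps give chain maps $X\xrightarrow{f}Y\xrightarrow{g}Z$. By \eqref{cone}, we have
\begin{align*}
\Cone(f)&\cong Q(a',b\cup\{v\},c),\\
\Cone(g)&\cong Q(a',b,c\cup\{v\}),\\
\Cone(gf)&\cong Q(a,b,c).
\end{align*}
The sequence $H_i(\Cone(f))\to H_i(\Cone(gf))\to H_i(\Cone(g))$ is exact, and its outer terms vanish for $i>p+q$ by the induction hypothesis.
\end{proof}

In the rest of this section, we assume that $\chara(K)=0$. For a chain complex $X$ and $k\ge1$, the symmetric group acts on $X^{\otimes k}$ with the usual Koszul signs. Let $\Lambda^kX\subset X^{\otimes k}$ be the subcomplex on which it acts by the sign character. This is a functorial direct summand, so the K\"unneth formula gives
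\begin{equation}\label{homology of Lambda}
H_*(\Lambda^kX)\cong\Lambda^kH_*(X).
\end{equation}
For a diagram $C$ with $\reg C\le p$, Proposition~\ref{tensor} implies that
\begin{equation}\label{reg of Lambda}
\reg\Lambda^kC\le kp.
\end{equation}

\begin{dfn}
Let $N$ be a simplicial complex on $[n]$. A diagram $C$ is {\it augmented over $N$} if $C(\sigma)=0$ for all $\sigma\notin N$ and a surjective morphism $\varepsilon:C\to K_N$ is given. In this case, we set $\widetilde C:=\Ker\varepsilon$ and $\Lambda^0\widetilde C:=K_N$.
\end{dfn}

\begin{lem}\label{Koszul}
If $C$ is augmented over $N$, then for each $k\ge1$ there is an exact sequence of diagrams
$$0\too\Lambda^k\widetilde C\too\Lambda^kC\too\Lambda^{k-1}\widetilde C\too0.$$
\end{lem}

\begin{proof}
The case $k=1$ is the definition. For $k\ge2$, applying $\varepsilon$ to the first tensor factor gives a morphism of diagrams $\iota:\Lambda^kC\to C^{\otimes(k-1)}$. We compute its kernel and image at each $\sigma$. If $\sigma\notin N$, all terms vanish. If $\sigma\in N$, choose $u\in C(\sigma)_0$ with $\varepsilon(u)=1$. Then $C(\sigma)=\widetilde C(\sigma)\oplus Ku$, and $u$ has even degree. Hence
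$$\Lambda^kC(\sigma)=\Lambda^k\widetilde C(\sigma)\oplus\bigl(u\wedge\Lambda^{k-1}\widetilde C(\sigma)\bigr),$$
where $u\wedge y$ is the antisymmetrization of $u\otimes y$. The map $\iota$ kills the first summand, and it sends $u\wedge y$ to $y/k$.
\end{proof}

These sequences are an algebraic form of the image computing spectral sequence of Goryunov and Mond \cite{GM}, which is the main tool of \cite{KM08} and \cite{CGG}. We stop at the $r$-th step, and estimate the remaining term by Lemma~\ref{basic} (2).

\begin{thm}\label{master}
Let $C$ be a diagram augmented over $N$ with $\reg C\le p$, where $p\ge0$. Set
$$e_r:=\sup\bigl\{\,i+|\sigma|\bigm|\text{$\Lambda^rH_*(\widetilde C(\sigma))$ is nonzero in degree $i$}\,\bigr\}.$$
Then $L(N)\le\max\{\,r(p+1)-1,\ e_r+r\,\}$.
\end{thm}

\begin{proof}
By Lemma~\ref{Koszul}, Lemma~\ref{basic} (1) and \eqref{reg of Lambda}, we have
$$\reg\Lambda^{k-1}\widetilde C\le\max\{\,kp,\ \reg\Lambda^k\widetilde C+1\,\}$$
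for all $k\ge1$. Combining these inequalities for $k=1,\ldots,r$, we get
$$\reg K_N\le\max\Bigl\{\,\max_{1\le k\le r}(kp+k-1),\ \reg\Lambda^r\widetilde C+r\,\Bigr\}.$$
The left side is $L(N)$ by \eqref{reg of nerve}. By \eqref{homology of Lambda} and Lemma~\ref{basic} (2), we have $\reg\Lambda^r\widetilde C\le e_r$.
\end{proof}

For $t=1$, the following is the projection theorem of \cite{CGG} with $L(P)$ in place of $J(P)$.

\begin{cor}
Let $\pi$ be a labeling of a simplicial poset $P$, and $N:=\{\pi(x)\mid x\in P\}$. Assume that each $\sigma\in N$ with $|\sigma|\ge t$ equals $\pi(x)$ for at most $r$ elements $x$. Then
$$L(N)\le\max\{\,rL(P),\ t\,\}+r-1.$$
\end{cor}

\begin{proof}
The diagram $E_\pi$ is augmented over $N$ by $x\mapsto1$, and $\reg E_\pi\le L(P)$ by Lemma~\ref{decomposition}. For $|\sigma|\ge t$, the space $\widetilde{E_\pi}(\sigma)$ has dimension less than $r$. So $e_r\le t-1$ in Theorem~\ref{master}.
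\end{proof}

\section{Helly numbers of acyclic families}
We return to a family $\cF$ of open subsets of a space $\Gamma$ satisfying \eqref{dimension}. Let $\cC(\sigma)$ be the singular chain complex of $U_\sigma$. These complexes form a diagram $\cC$ augmented over $N(\cF)$. For $\sigma\in N(\cF)$, the homology of $\widetilde\cC(\sigma)$ is $\rH_*(U_\sigma)$.

\begin{lem}\label{reg of chains}
Over any field, $\reg\cC\le d$.
\end{lem}

\begin{proof}
Fix $\tau\subset[n]$, and view $\Kos(\cC;\emptyset,\tau)$ as a double complex. For a singular simplex $f$ in $\Gamma$, let $\tau_f$ be the set of $v\in\tau$ such that $U_v$ contains the image of $f$. In the direction of $\rho$, the copies of $f$ span the augmented chain complex of the full simplex on $\tau_f$. This complex is exact unless $\tau_f=\emptyset$. Hence $\Kos(\cC;\emptyset,\tau)$ is quasi-isomorphic to $\cC(\emptyset)/\sum_{v\in\tau}\cC(\{v\})$.

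Since the sets $U_v$ are open, this quotient computes $H_*(\Gamma,U)$ for $U:=\bigcup_{v\in\tau}U_v$ (\cite[Proposition~2.21]{Hat}). For $i>d$, we have $H_i(\Gamma)=H_{i-1}(U)=0$ by \eqref{dimension}, and so $H_i(\Gamma,U)=0$.
\end{proof}

\begin{thm}\label{Helly}
Assume that $\chara(K)=0$, that $\cF$ is acyclic with slack $s$, and that $U_\sigma$ has at most $r$ path components whenever $|\sigma|\ge t$. Then
$$h(\cF)\le L(N(\cF))+1\le\max\{\,r(d+1),\ t+r,\ (r-1)d+s+1\,\}.$$
\end{thm}

\begin{proof}
The first inequality is \eqref{h and L}. For the second, we apply Theorem~\ref{master} to $\cC$ with $p=d$. Assume that $\Lambda^r\rH_*(U_\sigma)$ is nonzero in degree $i$ for some $\sigma\in N(\cF)$. Let $e$ be the largest integer with $\rH_e(U_\sigma)\ne0$. Then $0\le e\le d-1$ and $i\le re$. We bound $i+|\sigma|+r$ in three cases.

\medskip
\noindent\textbf{Case 1:} $\sigma=\emptyset$. Then $i+|\sigma|+r\le rd\le r(d+1)-1$.

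\medskip
\noindent\textbf{Case 2:} $\sigma\ne\emptyset$ and $e=0$. Then $i=0$ and $\dim_K\rH_0(U_\sigma)\ge r$, so $U_\sigma$ has more than $r$ path components. Hence $|\sigma|\le t-1$, and $i+|\sigma|+r\le t+r-1$.

\medskip
\noindent\textbf{Case 3:} $\sigma\ne\emptyset$ and $e\ge1$. Then $e+|\sigma|\le s-1$ by \eqref{slack}. Hence
$$i+|\sigma|+r\le(r-1)e+(s-1)+r\le(r-1)d+s.$$

\medskip
So $e_r+r$ is at most the largest of these three bounds, and the theorem follows.
\end{proof}

\begin{prop}\label{optimal}
For all $d,r,t\ge1$, there is an acyclic family $\cF$ in $\RR^d$ such that $U_\sigma$ has at most $r$ components for $|\sigma|\ge t$, and $h(\cF)=\max\{r(d+1),\,t+r\}$. Hence Theorem~\ref{Helly} is optimal whenever $s\le d+r-1$.
\end{prop}

\begin{proof}
Example~\ref{running} with $n=t+r$ attains $t+r$. For $r(d+1)$, we use the standard example. Take disjoint open balls $\Omega_1,\ldots,\Omega_r$. In each $\Omega_i$, take open convex sets $A_{i,0},\ldots,A_{i,d}$ with empty intersection, any $d$ of which meet. Set
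$$U_{i,j}:=A_{i,j}\cup\bigcup_{l\ne i}\Omega_l.$$
Each intersection of these sets is a disjoint union of at most $r$ convex sets. It is empty only if all $r(d+1)$ members are used. Finally, $s\le d+r-1$ implies $(r-1)d+s+1\le r(d+1)$.
\end{proof}

Theorem~\ref{master} also allows some higher homology in all intersections. For families in $\RR^d$ with bounded Betti numbers, a bound of Ramsey type on the Helly number is given in \cite{GPPTW}. Under a parity condition we obtain the sharp bound.

\begin{cor}\label{even}
Let $\chara(K)=0$. Assume that for each $\sigma\ne\emptyset$, the homology $H_*(U_\sigma)$ lies in even degrees and has total dimension at most $r$. Then $h(\cF)\le r(d+1)$.
\end{cor}

\begin{proof}
For $\emptyset\ne\sigma\in N(\cF)$, the space $\rH_*(U_\sigma)$ is even and has dimension less than $r$. So its $r$-th exterior power vanishes, and only Case 1 of the proof of Theorem~\ref{Helly} occurs.
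\end{proof}

\begin{rem}
Neither the third term in Theorem~\ref{Helly} nor the parity condition in Corollary~\ref{even} can be omitted. Let $V_1,\ldots,V_5$ be disjoint sets of size $a\ge3$. Let $\Gamma$ be the polyhedron whose facets are the simplices on $V_i\cup V_{i+1}$, with indices modulo $5$. It satisfies \eqref{dimension} with $d=2a$. For each vertex $v$, let $U_v$ be the set of points whose barycentric coordinate at $v$ is less than $1/(5a)$.

The intersection of all $5a$ sets is empty. Any other $U_\sigma$ deformation retracts to the subcomplex induced on the vertices outside $\sigma$. So it is homotopy equivalent to a nonempty induced subgraph of the $5$-cycle. Thus all intersections have total Betti number at most $2$, and the hypotheses of Theorem~\ref{Helly} hold with $r=2$, $t=1$ and $s=5a-3$. However, $h(\cF)=5a>2(d+1)$.
\end{rem}

A line meeting a family of pairwise disjoint balls orders them up to reversal, and such an order is called a {\it geometric permutation}. We use two known facts about pairwise disjoint closed balls in $\RR^D$.
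\begin{itemize}
\item[(F1)] The directions of the oriented lines which meet two or more given balls in a given order form a convex subset of the sphere (\cite{BGP}).
\item[(F2)] Seven or more congruent balls have at most two geometric permutations (\cite{HCGY}).
\end{itemize}

\begin{cor}\label{balls}
Let $D\ge3$. A finite family of pairwise disjoint congruent closed balls in $\RR^D$ has a line transversal if every subfamily of at most $4D-2$ balls has one.
\end{cor}

\begin{proof}
We verify the hypotheses of Theorem~\ref{Helly} as in \cite{CGG}. By compactness, we can enlarge the common radius slightly so that the balls remain disjoint and no subfamily gains a transversal. Let $\Gamma$ be the space of lines in $\RR^D$, and $U_v$ the set of lines meeting the interior of the $v$-th enlarged ball. Then $U_\sigma\ne\emptyset$ if and only if the original balls indexed by $\sigma$ have a transversal. Since $\Gamma$ is a connected noncompact manifold, \eqref{dimension} holds with $d=2D-2$.

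Each $U_v$ is homotopy equivalent to $\RR P^{D-1}$. For $|\sigma|\ge2$, the set $U_\sigma$ is a disjoint union of open sets, one for each geometric permutation of the open balls. Fix one of them, and orient its lines so that they all meet the balls in the same order. This order is that of the projections of the centers, so it depends only on the direction. The directions which occur lie in an open hemisphere. They form a convex set, by (F1) applied to concentric closed balls exhausting the open ones. For each such direction, the transversals form a nonempty intersection of open $(D-1)$-balls, which is convex. A partition of unity gives a section over the set of directions, and the linear homotopy in the fibers retracts our set to this section. Hence the components of $U_\sigma$ are contractible, and they correspond to the geometric permutations.

So $\cF$ is acyclic with slack $s=D+1$. By (F2), we can take $r=2$ and $t=7$. Theorem~\ref{Helly} gives $h(\cF)\le\max\{4D-2,\,9,\,3D\}=4D-2$.
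\end{proof}

\section{The fractional Helly constant is linear}
In this section, $K$ is again an arbitrary field. Let $E$ be the diagram placed in degree $0$ with $E(\emptyset)=K$ and $E(\sigma)=H_0(U_\sigma)$ for $\sigma\ne\emptyset$. This is the diagram of the multinerve, and the next lemma corresponds to the bound on the multinerve in \cite{CGG}.

\begin{lem}\label{reg of multinerve}
If $\cF$ is acyclic with slack $s$, then $\reg E\le\max\{d,s\}$.
\end{lem}

\begin{proof}
Let $C'$ be the kernel of the natural surjection $\cC\to E$. The homology of $C'(\emptyset)$ is $\rH_*(\Gamma)$. For $\sigma\ne\emptyset$, the homology of $C'(\sigma)$ is $\bigoplus_{i\ge1}H_i(U_\sigma)$. By \eqref{dimension}, \eqref{slack} and Lemma~\ref{basic} (2), we have $\reg C'\le\max\{d,s\}-1$. Now apply Lemma~\ref{basic} (1) and Lemma~\ref{reg of chains}.
\end{proof}

\begin{thm}\label{fractional}
Assume that $\cF$ is acyclic with slack $s$, that $\max\{d,s\}\le k<n$, and that $U_\sigma$ has at most $r$ path components whenever $|\sigma|=k$. If $U_\sigma\ne\emptyset$ for at least $\alpha\binom{n}{k+1}$ sets $\sigma$ of size $k+1$, where $\alpha>0$, then some point belongs to at least $\alpha n/(r(k+1))$ members of $\cF$.
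\end{thm}

\begin{proof}
Extending $K$ does not affect the hypotheses, so we may assume that $K$ is infinite. Let $m$ be the largest number of members with a common point. Then $m>k$.

Let $E'$ be the quotient of $E$ which agrees with $E$ for $|\sigma|\ge k$ and vanishes for $|\sigma|<k$. By Lemmas~\ref{basic} and \ref{reg of multinerve}, we have $\reg E'\le k$. For $|\sigma|>k$, the vanishing of $H_{|\sigma|}(\Kos(E';\emptyset,\sigma))$ says that
$$E'(\sigma)\too\bigoplus_{v\in\sigma}E'(\sigma\setminus\{v\})$$
is injective. By induction on $|\sigma|$, all the spaces $E'(\sigma)$ are finite dimensional. So $M:=M(E')$ is a finitely generated graded $T$-module of Krull dimension $m$, and $\reg_TM\le k$ by Lemma~\ref{CM regularity}.

Choose a linear system of parameters $\theta_1,\ldots,\theta_m$ of $M$, and set $R:=K[\theta_1,\ldots,\theta_m]$. The local cohomology modules of $M$ at the graded maximal ideals of $R$ and $T$ coincide. Since they determine the regularity (\cite{EG}), we have $\reg_RM\le k$. In particular, $M$ is generated over $R$ in degrees at most $k$, and so
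$$\dim_KM_{k+1}\le m\dim_KM_k.$$
Set $\varphi_j:=\sum_{|\sigma|=j}\dim_KE'(\sigma)$. Then $\dim_KM_k=\varphi_k$ and $\dim_KM_{k+1}=k\varphi_k+\varphi_{k+1}$. Hence
$$\alpha\binom{n}{k+1}\le\varphi_{k+1}\le(m-k)\varphi_k\le(m-k)\,r\binom nk.$$
It follows that
$$m\ge k+\frac{\alpha(n-k)}{r(k+1)}\ge\frac{\alpha n}{r(k+1)},$$
where the last step uses $\alpha\le1$.
\end{proof}

\begin{rem}
For acyclic families in $\RR^d$ and $k=d$, the constant cannot be improved as $\alpha\to0$. To see this, we take $r$ copies of the extremal family for convex sets (\cite{K84}). Let $0<\beta\le1/r$, and choose disjoint sets $G_1,\ldots,G_r\subset[n]$ of size $\lfloor\beta n\rfloor$ and disjoint open balls $\Omega_1,\ldots,\Omega_r$. We define $U_v\subset\bigcup_i\Omega_i$ as follows. If $v\in G_i$, then $U_v$ contains $\Omega_i$. If $v\notin G_i$, then $U_v\cap\Omega_i$ is a thin open slab in $\Omega_i$. We choose the slabs in $\Omega_i$ so that any $d$ of them meet and no $d+1$ of them do.

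Every intersection is then a disjoint union of at most $r$ convex sets, and no point lies in more than $\beta n+d$ members. Each $(d+1)$-set meeting $\bigcup_iG_i$ belongs to the nerve, and the proportion of these sets tends to $1-(1-r\beta)^{d+1}$ as $n\to\infty$. Therefore the best constant $\beta(\alpha)$ satisfies
$$\frac{\alpha}{r(d+1)}\le\beta(\alpha)\le\frac{1-(1-\alpha)^{1/(d+1)}}{r}.$$
The ratio of the two bounds tends to $1$ as $\alpha\to0$.
\end{rem}

\end{document}
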